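# The index of equivariant Toeplitz operators for all discrete groups and all weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be any discrete group acting on an irreducible bounded symmetric domain. On every weighted Bergman space we determine the largest ∗-algebra of Γ-invariant symbols on which Toeplitz quantization is multiplicative modulo Breuer-compact operators. For matrix symbols over this algebra we give a necessary and sufficient Fredholm condition and an index formula. In the disc the index is an integer for every Fuchsian group, and we also prove the commutator trace formula on its optimal symbol class. In higher dimension the index is a polynomial in the weight and can be irrational.

## 1. Introduction

### Previous results

Nest and Radulescu [NR, Theorems 3 and 4] consider an icc Fuchsian group whose quotient is the interior of a compact bordered surface, and a weight $t>5$. They show that a symbol continuous up to the boundary, and invertible there, gives a Breuer–Fredholm Toeplitz operator. Its index is the total winding number, up to a sign convention. They also compute traces of commutators for symbols smooth up to the boundary, and indicate an extension to infinitely many boundary circles.

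Bunke [Bu], following Guentner–Higson [GH], extended the index theorem to kernels of Dirac operators on Galois coverings. He assumes a spectral gap and the existence of a suitable cut-off function. His matrix symbols have gradient tending to zero and are invertible outside a compact set. In the disc, this covers torsion-free convex cocompact groups and even integers $t$. The later equivariant Callias and relative index theorems [BC, GHM, Be] also localize the index to a compact part of the quotient.

For the trivial group, symbols of vanishing mean oscillation are treated in [BBCZ, Ha], and trace formulas in [HH, AFP, TWZ].

### Setting

Let $X\subset\mathbb C^n$ be an irreducible bounded symmetric domain in its circular realization, with rank $r$, genus $p$ and Jordan determinant $h(x,y)$. For the unit ball, $r=1$, $p=n+1$ and $h=1-\langle x,y\rangle$. Give $X$ the invariant Kähler form
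$$\omega=-i\partial\bar\partial\log h(x,x),$$
with volume $dv$, distance $d$ and balls $B(x,R)$.

The space $H_t$ of holomorphic functions in $L^2(h(x,x)^t\,dv)$ is nonzero exactly when $t>p-1$. Let $P=P_t$ be the projection onto it, and put $T_f=PfP$. Write $\tilde f$ for the Berezin transform, and $\operatorname{MO}(f)^2=\widetilde{|f|^2}-|\tilde f|^2$.

Let $\Gamma$ be **any** discrete subgroup of $G=\operatorname{Aut}(X)^0$. Put $M=\Gamma\backslash X$, and fix a measurable fundamental domain $\mathfrak F$. Functions on $M$ are invariant functions on $X$. We write $\int_M=\int_{\mathfrak F}$, and $\operatorname{vol}E=v(E\cap\mathfrak F)$ for invariant sets $E$.

The commutant $\mathcal N$ of the projective action of $\Gamma$ on the weighted $L^2$-space has the semifinite trace $\tau(A)=\operatorname{Tr}(1_{\mathfrak F}A1_{\mathfrak F})$. Let $\mathcal K$ be the norm closure of $\mathcal N\cap L^2(\tau)$. An operator $T\in P\mathcal NP$ is *Fredholm* if it is invertible modulo $P\mathcal KP$. In that case
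$$\operatorname{ind}T=\tau(\ker T)-\tau(\ker T^*).$$
In the disc, $P\mathcal NP$ and $\tau$ are the algebra and trace of [NR]. We use the same notation for vector-valued sections.

The following symbol classes do not depend on $t$.

* $\mathcal V$ consists of the $f\in L^\infty(M)$ with $\operatorname{vol}\{|f|>\varepsilon\}<\infty$ for every $\varepsilon>0$.
* $\mathcal I$ consists of the $f\in L^\infty(M)$ for which $x\mapsto\int_{B(x,1)}|f|^2dv$ belongs to $\mathcal V$.
* A smooth invariant function $g$ is *regular* if $g$ and all its covariant derivatives are bounded and $|dg|\in\mathcal V$.
* $\mathcal Q$ consists of the $f\in L^\infty(M)$ with $f-g\in\mathcal I$ for some regular $g$. Such a $g$ is a *regular representative* of $f$.

### Results

**Theorem A.** Let $\Gamma\subset G$ be discrete and let $t>p-1$.

1. For $f\in L^\infty(M)$,
$$f\in\mathcal Q\iff[P,f]\in\mathcal K\iff\operatorname{MO}(f)\in\mathcal V.$$
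In this case $\tilde f$ is a regular representative. The class $\mathcal Q$ is a C\*-algebra, and it is the largest ∗-subalgebra of $L^\infty(M)$ on which $f\mapsto T_f$ is multiplicative modulo $\mathcal K$. The C\*-algebra $\mathcal T$ generated by these $T_f$ fits into an exact sequence
$$0\to\mathcal T\cap\mathcal K\to\mathcal T\to\mathcal Q/\mathcal I\to0 .$$

2. Let $f\in M_N(\mathcal Q)$ have regular representative $g$. Then $T_f$ is Fredholm if and only if $\operatorname{vol}\{|\det g|<c\}<\infty$ for some $c>0$.

3. Given such a $c$, choose a smooth $\chi_0:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[c/2,\infty)$. Put
$$\chi=\chi_0(|\det g|),\qquad u=g|g|^{-1},\qquad a=\chi\,u^*du,\qquad\Theta=da+a\wedge a .$$
Then
$$\operatorname{ind}T_f=\int_M\operatorname{Td}(X)\wedge e^{t\omega/2\pi}\wedge\big(\operatorname{tr}e^{i\Theta/2\pi}-N\big).\tag{1}$$
Here $\operatorname{Td}(X)$ is the Todd form of $\omega$. The integrand is bounded and supported on a set of finite volume.

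**Theorem B.** Let $\Gamma$ be any Fuchsian group and let $t>1$. Suppose $T_f$ is Fredholm, with $f,g,c$ as in Theorem A, and put $F=\det g$. For almost every $\lambda$ with $|\lambda|<c$, the set $F^{-1}(\lambda)\subset M$ is finite and
$$\operatorname{ind}T_f=-\sum_{x\in F^{-1}(\lambda)}\operatorname{sign}\operatorname{Jac}F(x).$$
In particular, the index is an integer independent of $t$.

Let $\Omega\subset\partial\mathbb D$ be the domain of discontinuity. Put $\overline M=\Gamma\backslash(\mathbb D\cup\Omega)$, and give $\partial M=\Gamma\backslash\Omega$ the boundary orientation.

**Corollary.** Let $\Gamma$ be any Fuchsian group and let $t>1$. Let $f=f_\infty+f_0+f_1$, where $f_\infty\in GL_N(\mathbb C)$, $f_0\in M_N(C_0(\overline M))$ and $f_1\in M_N(\mathcal I)$. Then $T_f$ is Fredholm if and only if $\det(f_\infty+f_0)$ has no zero on $\partial M$. The index is minus its total winding number on $\partial M$.

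If $\Gamma$ is finitely generated, this applies to every bounded measurable symbol with continuous boundary values on $\partial M$, whatever its behaviour in the cusps.

Let $\mathcal D$ be the space of bounded invariant $f\in W^{1,2}_{\rm loc}(\mathbb D)$ with $\int_M|df|^2dv<\infty$.

**Theorem C.** Let $\Gamma$ be any Fuchsian group, $t>1$ and $f\in L^\infty(M)$. The operators $T_{|f|^2}-T_{\bar f}T_f$ and $T_{|f|^2}-T_fT_{\bar f}$ both lie in $L^1(\tau)$ if and only if $f-f'\in L^2(M)$ for some $f'\in\mathcal D$. For two such symbols $f$ and $g$, we have $[T_f,T_g]\in L^1(\tau)$ and
$$\tau([T_f,T_g])=\frac1{2\pi i}\int_Mdf'\wedge dg' .$$

### What is new

To my knowledge, the following go beyond the results cited above.

* There is no hypothesis on $\Gamma$. Cusps, unbounded torsion, infinite generation and higher rank are all allowed.
* The compact exceptional set is replaced by a set of finite volume, and the resulting condition is necessary as well as sufficient.
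* The range of weights and the symbol classes are optimal.
* The index is integral for every Fuchsian group, but can be irrational for the ball in $\mathbb C^3$ (Section 8).

We prove (1) for $t>p$ by a relative index argument over a set of finite volume. We then reach all weights by showing that the index is real-analytic in $t$.

## 2. Preliminaries

### Kernels

We use standard facts from [FK]. The function $h(x,y)=\overline{h(y,x)}$ is a polynomial in $x$ and $\bar y$, of degree at most $r$ in $x$. It has no zero on $X\times\overline X$, and $h(0,y)=1$. For $\gamma\in G$,
$$h(\gamma x,\gamma y)=j_\gamma(x)h(x,y)\overline{j_\gamma(y)},$$
with $j_\gamma$ holomorphic and nowhere zero.

Multiplication by $h(x,x)^{t/2}$ identifies the weighted $L^2$-space with $L^2(X,dv)$. The group then acts by the operators $s\mapsto e^{it\arg j_\gamma}\,s\circ\gamma$, and $P$ has kernel $c_t\kappa^te^{it\theta}$, where
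$$\kappa(x,y)=\frac{\sqrt{h(x,x)h(y,y)}}{|h(x,y)|},\qquad\theta=-\arg h,\qquad c_t^{-1}=\int_Xh(x,x)^tdv .$$
The function $\kappa\le1$ is $G$-invariant, and $\theta$ is antisymmetric. The polynomial $\lambda\mapsto h(\lambda x,y)$ is a product of at most $r$ factors $1-\mu\lambda$ with $|\mu|<1$. Hence
$$|\theta|\le r\pi/2.\tag{2}$$

Put $k_x=c_t^{-1/2}P(\cdot,x)$ and $b(x,y)=|k_x(y)|^2=c_t\kappa(x,y)^{2t}$. Then $b(x,y)\,dv(y)$ is a probability measure. The mean and variance of $f$ for this measure are $\tilde f(x)$ and $\operatorname{MO}(f)(x)^2$.

For a kernel $k\ge0$ invariant under the diagonal action of $\Gamma$, unfolding gives
$$\int_{\mathfrak F}\int_Xk(x,y)\,dv(y)\,dv(x)=\int_{\mathfrak F}\int_Xk(y,x)\,dv(y)\,dv(x).\tag{3}$$
For an integral operator $A\in\mathcal N$, the quantity $\|A\|_2^2=\tau(A^*A)$ is this integral with $k=|A(x,y)|^2$. In particular, $\|fP\|_2^2=c_t\int_M|f|^2dv$.

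### Small sets

Let $E_R$ denote the closed $R$-neighbourhood of $E$. Call a closed invariant set $E$ *small* if $\operatorname{vol}E_\delta<\infty$ for some $\delta>0$.

**Lemma 1.** If $E$ is small, then $\operatorname{vol}E_R\le C_Ee^{C_0R}$ for all $R$, with $C_0$ depending only on $X$. If $\varphi\in\mathcal V$ is uniformly continuous, then every set $\{|\varphi|\ge\varepsilon\}$ is small, and $x\mapsto\sup_{B(x,R)}|\varphi|$ belongs to $\mathcal V$.

*Proof.* For $x\in E_R$, the set $B(x,R+\delta)\cap E_\delta$ contains a ball of radius $\delta$. So (3) gives
$$v(B(0,\delta))\operatorname{vol}E_R\le v(B(0,R+\delta))\operatorname{vol}E_\delta .$$
Balls in $X$ grow at most exponentially, which proves the first claim. The others follow because some neighbourhood $\{|\varphi|\ge\varepsilon\}_\delta$ lies in $\{|\varphi|>\varepsilon/2\}$. ∎

### Two spaces of kernels

Let $\mathcal B$ consist of the measurable $\Gamma$-invariant kernels $k:X\times X\to M_N(\mathbb C)$ whose pointwise operator norm $|k|$ defines a bounded operator on $L^2(X)$. Let $\|k\|$ be the norm of that operator.

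Let $\mathcal J\subset\mathcal B$ consist of the kernels with $\|k\|_2^2=\int_{\mathfrak F}\int_X|k|^2<\infty$, normed by $\|k\|+\|k\|_2$. Both spaces are complete, by monotone convergence applied to absolutely convergent series. Write $\overline{\mathcal J}$ for the closure of $\mathcal J$ in $\mathcal B$.

Let $\operatorname{Op}_t(k)$ be the operator with kernel $e^{it\theta}k$. For real $t$, the map $\operatorname{Op}_t$ is a contraction from $\mathcal B$ to $\mathcal N$. It sends $\mathcal J$ into $L^2(\tau)$ and $\overline{\mathcal J}$ into $\mathcal K$. We have $P_t=\operatorname{Op}_t(\pi_t)$, where $\pi_t=c_t\kappa^t$.

**Lemma 2.** The map $t\mapsto\pi_t\in\mathcal B$ is holomorphic near $(p-1,\infty)$. Suppose $w$ is the sum of a regular function and a bounded function supported on a set of finite volume. Then, for $t>p-1$, the kernel $(w(x)-w(y))\pi_t(x,y)$ lies in $\overline{\mathcal J}$. In particular, $[w,P]\in\mathcal K$.

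*Proof.* The Kunze–Stein theorem [Co] states that convolution is bounded from $L^q(G)\times L^2(G)$ to $L^2(G)$ for $1\le q<2$. Thus $\|k\|\le C_q\|k(0,\cdot)\|_{L^q}$ for $G$-invariant $k$.

Given $t_0>p-1$, choose $q\in(1,2)$ with $qt_0/2>p-1$. Then $\kappa(0,y)^t=h(y,y)^{t/2}$ is a holomorphic $L^q$-valued function of $t$ near $t_0$. The constant $c_t$ is also holomorphic there. This proves the first claim. It also shows that $\|\pi_t1_{d>R}\|\to0$ as $R\to\infty$.

A summand of $w$ supported on a set of finite volume contributes an element of $\mathcal J$, so assume $w$ is regular. We may restrict the kernel to $d(x,y)\le R$. The set $E=\{|dw|\ge\varepsilon/R\}$ is small, so the part of the kernel with $x\in E_R$ lies in $\mathcal J$. The remaining part is bounded pointwise by $\varepsilon\pi_t$. ∎

### Fredholm theory

We use the following standard facts for semifinite traces [BF, CPRS].

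The index is additive under products, locally constant, and unchanged by perturbations in $\mathcal K$. If $1-LS$ and $1-SL$ lie in $L^2(\tau)$, then Calderón's formula holds:
$$\operatorname{ind}S=\tau\big((1-LS)^2\big)-\tau\big((1-SL)^2\big).\tag{4}$$

For projections with $e-e'\in\mathcal K$, let $[e:e']$ be the index of $e'e$ as a map from the range of $e$ to the range of $e'$. It satisfies $[e:e'']=[e:e']+[e':e'']$, and it is constant along norm-continuous paths of such pairs.

If $e-e'\in L^1(\tau)$, then $[e:e']=\tau(e-e')$. Indeed, as in [ASS], the kernel and cokernel are the $\pm1$ eigenspaces of $e-e'$. On their orthogonal complement, the sign of $1-e-e'$ conjugates $e-e'$ to its negative.

## 3. Proof of Theorem A(1) and A(2)

**Lemma 3.** If $A\in\mathcal K$, then $x\mapsto\|Ak_x\|$ belongs to $\mathcal V$. For $f\in L^\infty(M)$, we have $fP\in\mathcal K$ if and only if $f\in\mathcal I$.

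*Proof.* For $A\in\mathcal N\cap L^2(\tau)$ we have $c_t\int_M\|Ak_x\|^2dv=\|AP\|_2^2<\infty$. The first claim follows by norm approximation. Since $b$ is bounded below on $\{d\le1\}$, it also shows that $fP\in\mathcal K$ implies $f\in\mathcal I$.

Conversely, elements $s$ of $H_t\subset L^2(X)$ satisfy $|s(y)|^2\le C\int_{B(y,1)}|s|^2dv$. This holds at $0$ by the mean value property, and elsewhere by invariance. Fubini's theorem gives
$$\|\varphi P\|^2\le C\sup_x\int_{B(x,1)}|\varphi|^2dv .$$
Let $f\in\mathcal I$. The function $x\mapsto\int_{B(x,1)}|f|^2dv$ is uniformly continuous, so the set $E$ where it is at least $\varepsilon$ is small. Then $f1_{E_1}P\in L^2(\tau)$, while $\|f1_{X\setminus E_1}P\|^2\le C\varepsilon$. ∎

Thus $\mathcal I$ is a closed ideal of $L^\infty(M)$ containing $\mathcal V$. It is immediate from the definitions that a uniformly continuous element of $\mathcal I$ lies in $\mathcal V$.

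**Proof of A(1).** Lemmas 2 and 3 show that $f\in\mathcal Q$ implies $[P,f]\in\mathcal K$.

Suppose $[P,f]\in\mathcal K$. Taking adjoints, we may assume $f$ is real. We claim that
$$\operatorname{MO}(f)(x)^2\le2\|(1-P)fk_x\|^2 .$$
By covariance take $x=0$. Work in $L^2(b(0,y)dv(y))$, and subtract the mean of $f$. The holomorphic projection $\varphi$ of $f$ then vanishes at $0$, so $\varphi\perp\bar\varphi$ by circular symmetry. Also $\langle f,\varphi\rangle=\langle f,\bar\varphi\rangle=\|\varphi\|^2$. Bessel's inequality gives $2\|\varphi\|^2\le\|f\|^2$, which is the claim. Lemma 3 now gives $\operatorname{MO}(f)\in\mathcal V$.

Suppose $\operatorname{MO}(f)\in\mathcal V$. The ratio $b(x,y)/b(0,y)=h(x,x)^t|h(x,y)|^{-2t}$ is smooth near $\{0\}\times\overline X$. By invariance, $|\nabla_x^kb|\le C_kb$ everywhere. Hence all derivatives of $\tilde f$ are bounded. Since $\int d_xb(x,y)\,dv(y)=0$, we also have
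$$|d\tilde f|\le C\operatorname{MO}(f).\tag{5}$$
So $\tilde f$ is regular. Moreover,
$$\|f-\tilde f\|_{L^2(B(x,1))}\le C\operatorname{MO}(f)(x)+C\sup_{B(x,1)}|d\tilde f| .$$
The right side lies in $\mathcal V$ by Lemma 1, so $f-\tilde f\in\mathcal I$.

This proves the equivalences, and they show that $\mathcal Q$ is a C\*-algebra. Put $\mathsf H_f=(1-P)fP$. Then
$$T_{fg}-T_fT_g=\mathsf H_{\bar f}^*\mathsf H_g,\qquad[f,P]=\mathsf H_f-\mathsf H_{\bar f}^* .\tag{6}$$
These identities give both multiplicativity and maximality. For $f\in\mathcal Q$ we have $fP-T_f\in\mathcal K$. By Lemma 3, $T_f\in\mathcal K$ exactly when $f\in\mathcal I$. This gives the exact sequence. ∎

**Proof of A(2).** The algebra $\mathcal Q/\mathcal I$ is a unital C\*-subalgebra of both $P\mathcal NP/P\mathcal KP$ and $L^\infty(M)/\mathcal I$. So $T_f$ is Fredholm exactly when $\det g$ is invertible in $L^\infty(M)/\mathcal I$.

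This means that $(c'-|\det g|)_+\in\mathcal I$ for some $c'>0$. That function is uniformly continuous, so we may replace $\mathcal I$ by $\mathcal V$, which gives the stated condition. Only the uniform continuity of the representative $g$ was used. ∎

## 4. The index formula for $t>p$

The argument uses ideas from relative index theory [GL], finite-volume $L^2$-theory [CG] and finite propagation estimates [CGT], together with the heat-kernel projection of [CM].

### Reduction to a unitary symbol

The set $K=\{|\det g|\le c/2\}$ is small, because $g$ is uniformly continuous. The form $a$ is skew-Hermitian, all its derivatives are bounded, and $|a|\le C|dg|$. Outside $K$ we have
$$u(d+a)u^*=d,\qquad\Theta=0.\tag{7}$$

Define $w=u$ and $m=|g|$ outside $K$, and $w=m=1$ on $K$. The function $\chi u$ is regular and $w-\chi u$ is supported in $K$, so Lemma 2 applies to $w$. Also $g-wm$ is supported in $K$, and $m$ is positive and bounded below. Hence $T_m$ is invertible and $T_f-T_wT_m\in\mathcal K$. Therefore
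$$\operatorname{ind}T_f=\operatorname{ind}T_w=[wPw^*:P]\qquad\text{for every }t>p-1.\tag{8}$$
The unitary function $w$ does not depend on $t$.

### Dirac operators

For the rest of this section let $t>p$. Let $L_t$ be the trivial holomorphic line bundle with metric $h(x,x)^t$. Its Chern form is $t\omega/2\pi$, and $L_p$ is the canonical bundle. Let
$$D=\sqrt2\,(\bar\partial+\bar\partial^*)\quad\text{on}\quad\Lambda^{0,*}\otimes L_t\otimes\mathbb C^N,$$
and let $\sigma$ be the even/odd grading.

View these sections as $(n,*)$-forms with values in $L_{t-p}$. The Bochner–Kodaira–Nakano inequality gives $D^2\ge2q(t-p)$ in degree $q$. The nonzero spectrum of $D^2$ in degree $0$ is contained in its spectrum in degree $1$. So $0$ is isolated in the spectrum of $D$, and the kernel projection is $P$.

Let $D^a=D+\operatorname{cl}(a)$ be the Dirac operator twisted by $d+a$, where $\operatorname{cl}$ is Clifford multiplication. Both $D$ and $D^a$ are self-adjoint, commute with $\Gamma$, and have bounded geometry *on $X$*. We use three standard facts about such an operator $D'$ ([BGV, Chapter 4], [Ro]).

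* The wave operator $e^{i\xi D'}$ has propagation at most $|\xi|$.
* The operator $(1+D'^2)^{-n}$ is bounded from $L^2$ to $L^\infty$.
* As $s\to0$, the form $\operatorname{str}e^{-s^2D'^2}(x,x)\,dv$ converges uniformly on $X$ to the local index form.

For $D^a$, the local index form is the top-degree part of $\operatorname{Td}(X)e^{t\omega/2\pi}\operatorname{tr}e^{i\Theta/2\pi}$. For $D$, it is the same expression with $\Theta=0$.

The second fact gives $\|1_E(1+D'^2)^{-n}\|_2^2\le C\operatorname{vol}E$ for invariant $E$. This has two consequences. First,
$$\|1_E\psi(D')1_E\|_1\le C\operatorname{vol}(E)\,\sup_{x\in\mathbb R}(1+x^2)^{2n}|\psi(x)| .\tag{9}$$
Second, by uniform approximation, $Z\psi(D')\in\mathcal K$ whenever $\psi\in C_0(\mathbb R)$ and $Z$ is an invariant bundle endomorphism with $|Z|\in\mathcal V$.

It follows that, for $\psi\in C_0(\mathbb R)$ and $0\le\lambda\le1$,
$$[w,\psi(D)]\in\mathcal K,\qquad\psi(D^{\lambda a})-\psi(D)\in\mathcal K,\tag{10}$$
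and that $\psi(D^{\lambda a})$ is norm-continuous in $\lambda$. For $\psi(x)=(x\pm i)^{-1}$, use the resolvent identity and the second consequence, with $Z=\operatorname{cl}(d(\chi u))$, $w-\chi u$ and $\operatorname{cl}(a)$. The Stone–Weierstrass theorem gives the general case.

### A pair of projections

Put
$$\phi_0(x)=e^{-x^2},\qquad\phi_1(x)=xe^{-x^2/2}\Big(\frac{1-e^{-x^2}}{x^2}\Big)^{1/2},$$
$$\Pi(D')=\tfrac12(1-\sigma)+\sigma\phi_0(D')+\phi_1(D').$$
Since $\phi_1$ is odd and $\phi_1^2=\phi_0(1-\phi_0)$, the operator $\Pi(D')$ is an orthogonal projection.

By the spectral gap, $\Pi(sD)\to\frac12(1-\sigma)+P$ in norm as $s\to\infty$. So (8), (10) and homotopy invariance give
$$[w\Pi(sD)w^*:\Pi(sD)]=\operatorname{ind}T_f .$$
The path $D^{\lambda a}$ gives $[\Pi(sD^a):\Pi(sD)]=0$. By additivity,
$$\operatorname{ind}T_f=[w\Pi(sD^a)w^*:\Pi(sD)]\qquad(s>0).\tag{11}$$

### The difference is trace class

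Write $\Delta\psi=w\psi(D^a)w^*-\psi(D)$. Suppose $\psi(x)=\int\hat\psi(\xi)e^{i\xi x}d\xi$, with $\hat\psi$ smooth and supported in $[-R,R]$.

Let $\zeta$ be a smooth section with compact support outside $K_{R+1}$. For $|\xi|\le R$, the sections $we^{i\xi D^a}w^*\zeta$ and $e^{i\xi D}\zeta$ stay away from $K$. By (7) they solve the same wave equation with the same initial value, so they agree. Thus $(\Delta\psi)\zeta=0$. The same applies to the adjoint, and so
$$\Delta\psi=1_{K_{R+1}}(\Delta\psi)1_{K_{R+1}}.\tag{12}$$

Let $\phi$ be $\phi_0$ or $\phi_1$. It is holomorphic for $|\operatorname{Im}x|<\sqrt\pi$, with Gaussian decay on $|\operatorname{Im}x|\le1$. Hence every derivative of $\hat\phi$ is $O(e^{-|\xi|})$.

Choose a partition of unity $(\eta_j)_{j\ge0}$ on $\mathbb R$, with $\eta_j$ supported in $\{j\le|\xi|\le j+2\}$ and with derivatives bounded uniformly in $j$. Then $\phi(sx)=\sum_j\phi_{s,j}(x)$, where
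$$\phi_{s,j}(x)=\int\eta_j(\xi)\,s^{-1}\hat\phi(\xi/s)\,e^{i\xi x}\,d\xi .$$
For $0<s\le1$, integration by parts gives
$$\sup_x(1+x^2)^{2n}|\phi_{s,j}(x)|\le Cs^{-4n-1}e^{-j/s}.$$
Combining this with (9), (12) and Lemma 1, we obtain
$$\|\Delta\phi_{s,j}\|_1\le Cs^{-4n-1}e^{C_0j-j/s}.$$
So $\Delta(\phi(s\,\cdot))\in L^1(\tau)$ for small $s$. Its term $j=0$ is supported in $K_3\times K_3$, and the sum of the other terms tends to $0$ in $L^1(\tau)$ as $s\to0$.

For small $s$, the index in (11) is therefore the trace of the difference of the two projections. The $\phi_1$-part is odd, so it has trace zero. Splitting the trace of the $\phi_0$-part over $K_3$ and its complement gives
$$\operatorname{ind}T_f=\int_{K_3\cap\mathfrak F}\Big(\operatorname{str}e^{-s^2(D^a)^2}(x,x)-\operatorname{str}e^{-s^2D^2}(x,x)\Big)dv+o(1).$$
The domain of integration has finite volume, and the integrand converges uniformly. Letting $s\to0$ proves (1) for $t>p$. ∎

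## 5. Analytic continuation in the weight

The right side of (1) is a polynomial in $t$. By (8), the next proposition therefore completes the proof of Theorem A. The use of absolutely bounded kernels to compare different weights is suggested by Rădulescu's work on equivariant Berezin quantization [Ra].

**Proposition 4.** The function $t\mapsto\operatorname{ind}(P_twP_t)$ is real-analytic on $(p-1,\infty)$.

*Proof.* The function
$$\delta\theta(x,y,z)=\theta(x,y)+\theta(y,z)-\theta(x,z)$$
is $G$-invariant by the transformation law for $h$, and it is bounded by (2). For $t\in\mathbb C$ define
$$(k*_tl)(x,z)=\int_Xk(x,y)\,l(y,z)\,e^{it\,\delta\theta(x,y,z)}\,dv(y).$$
The injective map $\operatorname{Op}_t$ carries this product to composition, so the product is associative.

The product is bounded as a map
$$\mathcal B\times\mathcal B\to\mathcal B,\qquad\mathcal B\times\mathcal J\to\mathcal J,\qquad\mathcal J\times\mathcal B\to\mathcal J,$$
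with norm at most $e^{C|\operatorname{Im}t|}$. For the last two maps, apply the $L^2$ operator bound to columns or rows and use (3). Expanding the exponential shows that these bilinear maps are entire functions of $t$ in norm.

Adjoin a unit to $\mathcal B$. All products below are $*_t$, and functions act on kernels through the first variable. Put
$$S_t=1+\pi_t\big((w-1)\pi_t\big),\qquad S_t'=1+\pi_t\big((w^*-1)\pi_t\big).$$
By Lemma 2 these are holomorphic in $t$. For real $t$ they represent $1-P+T_w$ and its adjoint.

Fix $t_0>p-1$. At $t_0$, the elements $1-S'S$ and $1-SS'$ represent $Pw^*[w,P]P$ and $Pw[w^*,P]P$. By Lemma 2 they belong to $\overline{\mathcal J}$. So we can choose fixed $j,j'\in\mathcal J$ such that
$$U_t=S_t'S_t+j,\qquad U_t'=S_tS_t'+j'$$
are within $1/4$ of $1$ at $t_0$. On a complex neighbourhood of $t_0$ their Neumann series converge uniformly, and give holomorphic inverses.

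Put $W_t=U_t^{-1}S_t'$ and $W_t'=S_t'U_t'^{-1}$. Then
$$A_t=1-W_tS_t=U_t^{-1}j,\qquad A_t'=1-S_tW_t'=j'U_t'^{-1}$$
are holomorphic with values in $\mathcal J$. The same is true of $B_t=1-S_tW_t$, because
$$B_t=B_t(S_tW_t'+A_t')=S_tA_tW_t'+B_tA_t' .$$

For real $t$ near $t_0$, apply (4). Since $\theta$ is antisymmetric, the phases cancel and
$$\operatorname{ind}(P_twP_t)=\int_{\mathfrak F}\int_X\operatorname{tr}\big(A_t(x,y)A_t(y,x)-B_t(x,y)B_t(y,x)\big)\,dv(y)\,dv(x).$$
Each term is a fixed continuous bilinear form on $\mathcal J$, evaluated on holomorphic $\mathcal J$-valued functions. The right side is therefore holomorphic near $t_0$. ∎

## 6. The index in the disc

**Proof of Theorem B.** For $n=1$, the integrand in (1) is $\frac i{2\pi}\operatorname{tr}\Theta$. We have $\operatorname{tr}(a\wedge a)=0$ and $\operatorname{tr}u^*du=i\,d\arg F$. So
$$\operatorname{ind}T_f=-\frac1{2\pi}\int_Md(\chi\,d\arg F)=-\int_MF^*(\rho\,dA),\qquad\rho(\lambda)=\frac{\chi_0'(|\lambda|)}{2\pi|\lambda|}.\tag{13}$$
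Here $dA$ is Euclidean area and $\int\rho\,dA=1$. The function $F$ is itself regular, so (13) also gives $\operatorname{ind}T_f=\operatorname{ind}T_F$.

The Jacobian of $F$ is integrable over $\{|F|<c\}\subset M$. By the area formula and Sard's theorem, for almost every $|\lambda|<c$ the fibre $F^{-1}(\lambda)$ is a finite set of regular points. The countably many cone points can be ignored. The signed count $\deg(F,\lambda)$ is an integrable function on this disc.

By A(2), $T_F-\lambda_0$ is Fredholm for every $|\lambda_0|<c$, so its index does not depend on $\lambda_0$. Apply (13) to $F-\lambda_0$, with $\rho$ supported close enough to $0$. This gives
$$\operatorname{ind}T_F=-\int\deg(F,\lambda)\,\rho(\lambda-\lambda_0)\,dA(\lambda).$$
Rescaling $\chi_0$ turns $\rho$ into an approximate identity. Hence $\deg(F,\lambda)=-\operatorname{ind}T_F$ almost everywhere. ∎

**Proof of the Corollary.** The lift of a function in $C_c^\infty(\overline M)$ is supported in the translates of a compact subset of $\mathbb D\cup\Omega$. On that subset, its hyperbolic derivatives of positive order are $O(1-|z|^2)$. Such a function is therefore regular. It follows that $g=f_\infty+f_0$ is uniformly continuous and belongs to $M_N(\mathcal Q)$.

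Every neighbourhood of a point of $\partial M$ has infinite area. So if $\det g$ vanishes at such a point, the proof of A(2) shows that $T_f$ is not Fredholm.

Otherwise $|\det g|$ is bounded below outside a compact subset of $M$, and $T_f$ is Fredholm. The total winding number is well defined, since $\det g$ tends to $\det f_\infty\ne0$ at infinity in $\partial M$. A small uniform perturbation changes neither the index nor the winding number, so we may assume that $f_0$ is smooth and compactly supported. Then $\chi\,d\arg F$ has compact support in $\overline M$, and $\chi=1$ near $\partial M$. Stokes' theorem applied to (13) gives the formula.

If $\Gamma$ is finitely generated, then $\partial M$ is compact and the complement of each of its neighbourhoods has finite area. Take $f_\infty=1$, and let $f_0$ be a compactly supported continuous extension of $f|_{\partial M}-1$. The entries of $f-1-f_0$ then lie in $\mathcal V\subset\mathcal I$. ∎

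When $\overline M$ is compact, $C(\overline M)\cap\mathcal I=C_0(M)$. The sequence in A(1) then restricts to the extension of $C(\partial M)$ constructed in [NR], now for every $t>1$.

## 7. Proof of Theorem C

Put $d\mu=(1-|z|^2)^{-2}dA$, so that $c_t\,dv=\frac{t-1}\pi\,d\mu$.

**Step 1: the symbol class.** By (6), the trace-class condition is equivalent to $[P,f]\in L^2(\tau)$. We have
$$\|[P,f]\|_2^2=c_t\int_{\mathfrak F}\int_{\mathbb D}b(x,y)|f(x)-f(y)|^2\,dv\,dv=c_t\int_M\big(|f-\tilde f|^2+\operatorname{MO}(f)^2\big)dv.\tag{14}$$
If this is finite, then (5) shows that $f'=\tilde f$ has the required properties.

Conversely, (14) is at most $4c_t\|f\|_{L^2(M)}^2$. For $f\in\mathcal D$, lift $f$ to the unit tangent bundle $SM$, with Liouville measure normalized to give each fibre mass one. The lift is absolutely continuous along almost every orbit of the geodesic flow $\Phi_R$, and the flow preserves the measure. Hence
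$$\int_{SM}|f\circ\Phi_R-f|^2\le R^2\int_M|df|^2dv .$$
Using polar coordinates in (14), we get
$$\|[P,f]\|_2^2\le c_t\Big(\int_{\mathbb D}b(0,y)\,d(0,y)^2\,dv(y)\Big)\int_M|df|^2dv .$$
The bracket is finite because $t>1$. This proves the characterization.

**Step 2: reduction to harmonic symbols.** By (6), the commutator is trace class. The antisymmetric form $\Lambda(f,g)=\tau([T_f,T_g])$ satisfies
$$|\Lambda(f,g)|\le2\|[P,f]\|_2\|[P,g]\|_2 .$$

If $g\in L^1\cap L^\infty$, then $T_g\in L^1(\tau)$ and $\Lambda(f,g)=0$. Approximating by $g1_{|g|>\varepsilon}$ extends this to $g\in L^2\cap L^\infty$. So we may assume $f,g\in\mathcal D$.

Both $\Lambda(f,g)$ and $\int_Mdf\wedge dg$ are continuous in the Dirichlet seminorms. Both vanish when one of the functions has compact support, which settles the case of compact $M$.

For noncompact $M$ we use the Royden decomposition. Exhaust the Riemann surface $M$ by smoothly bounded, relatively compact domains $M_k$. Let $f_k$ be obtained from $f$ by harmonic replacement in $M_k$. Then $|f_k|\le\|f\|_\infty$, and $f-f_k$ has compact support.

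The form $d(f-f_k)$ is the orthogonal projection of $df$ onto the closure of $dC_c^\infty(M_k)$. These subspaces increase, so $df_k$ converges in $L^2$. A subsequence of $f_k$ converges locally uniformly to a bounded harmonic function, whose differential is that limit. The same applies to $g$. It therefore suffices to treat harmonic $f,g\in\mathcal D$.

**Step 3: harmonic symbols.** We prove an equivariant form of an identity of Arazy–Fisher–Peetre [AFP]:
$$\|\mathsf H_g\|_2^2=\frac{\mathcal E}\pi,\qquad\mathcal E=\int_{\mathfrak F}|g_{\bar z}|^2dA.\tag{15}$$

Choose $\gamma_x\in G$ with $\gamma_x0=x$, and expand
$$g\circ\gamma_x=\sum_{m\ge0}\alpha_m(x)z^m+\sum_{m\ge1}\beta_m(x)\bar z^m .$$
Each $|\beta_m|$ is a well-defined function on $M$. With $(t)_m=t(t+1)\cdots(t+m-1)$, we have
$$\|\mathsf H_gk_x\|^2=\sum_{m\ge1}\frac{m!}{(t)_m}|\beta_m(x)|^2,\qquad\int_{\gamma_x\{|z|<s\}}|g_{\bar z}|^2dA=\pi\sum_{m\ge1}m|\beta_m(x)|^2s^{2m}.$$

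Integrate the second identity over $M$ against $d\mu(x)$. By (3), its left side becomes $\mu\{|z|<s\}\,\mathcal E=\pi s^2(1-s^2)^{-1}\mathcal E$. Comparing coefficients gives $\int_M|\beta_m|^2d\mu=\mathcal E/m$. Therefore
$$\|\mathsf H_g\|_2^2=\frac{(t-1)\mathcal E}\pi\sum_{m\ge1}\frac{(m-1)!}{(t)_m}=\frac{\mathcal E}\pi\sum_{m\ge1}\Big(\frac{(m-1)!}{(t)_{m-1}}-\frac{m!}{(t)_m}\Big)=\frac{\mathcal E}\pi .$$
The last step uses $m!/(t)_m\to0$ for $t>1$.

Finally, polarizing (15) and using (6) gives
$$\Lambda(f,g)=\frac1\pi\int_{\mathfrak F}(f_{\bar z}g_z-f_zg_{\bar z})\,dA=\frac1{2\pi i}\int_Mdf\wedge dg .\qquad∎$$

## 8. Two examples

Let $\Sigma$ be a closed hyperbolic surface of genus $\mathsf g$.

**Nonzero index with empty boundary.** Take a smooth degree-one map $\Sigma\to\mathbb C/\mathbb Z^2$. Let $M$ be the induced $\mathbb Z^2$-cover, and let $F:M\to\mathbb C$ be the lifted map. It is proper, has degree one, and has bounded derivatives.

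The symbol $f=F/\sqrt{1+|F|^2}$ is regular, and Theorem B gives $\operatorname{ind}T_f=-1$ for every $t>1$. Here $\Gamma$ is a nontrivial normal subgroup of a lattice, so its limit set is the whole circle and $\partial M=\emptyset$.

**Irrational index.** Lift $\pi_1\Sigma$ to $SU(1,1)$. Let it act on the unit ball of $\mathbb C\times\mathbb C^2$ by
$$(z,\zeta)\mapsto\Big(\frac{\alpha z+\beta}{\bar\beta z+\bar\alpha},\ \frac{\zeta}{\bar\beta z+\bar\alpha}\Big).$$
The coordinate $\zeta/\sqrt{1-|z|^2}$ identifies $M$ with the open unit ball bundle of $\ell\oplus\ell$, for a Hermitian line bundle $\ell$ on $\Sigma$. This bundle has $w_2=0$, so it is trivial as an oriented Euclidean bundle. Thus $M\cong\Sigma\times B^4$.

Let $f$ be the projection onto $B^4$, viewed as the unit ball of the quaternions in $M_2(\mathbb C)$. There is a fundamental domain lying over a compact subset of the $z$-disc, and $f$ is smooth near its Euclidean closure. Hence $f$ is regular. It is uniformly invertible outside a compact subset of $M$.

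The form $\operatorname{tr}e^{i\Theta/2\pi}-2$ is pulled back from $B^4$. It has no part of degree two, because $u\in SU(2)$. Its part of degree four has integral $\pm1$, because $u:S^3\to SU(2)$ is the Bott generator.

Since $p=4$, the degree-two part of $\operatorname{Td}(X)e^{t\omega/2\pi}$ is $(t-2)\omega/2\pi$. Also $\int_\Sigma\omega/2\pi=\mathsf g-1$. Theorem A gives
$$\operatorname{ind}T_f=\pm(t-2)(\mathsf g-1)\qquad(t>3).$$
So the integrality and weight independence in Theorem B both fail in higher dimension, even for torsion-free convex cocompact groups.

## References

[AFP] J. Arazy, S. Fisher, J. Peetre, *Hankel operators on weighted Bergman spaces*, Amer. J. Math. 110 (1988).

[ASS] J. Avron, R. Seiler, B. Simon, *The index of a pair of projections*, J. Funct. Anal. 120 (1994).

[BBCZ] D. Békollé, C. Berger, L. Coburn, K. Zhu, *BMO in the Bergman metric on bounded symmetric domains*, J. Funct. Anal. 93 (1990).

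[BC] M. Braverman, S. Cecchini, *Callias-type operators in von Neumann algebras*, arXiv:1602.06873.

[Be] M.-T. Benameur, *The relative $L^2$ index theorem for Galois coverings*, arXiv:2009.10011.

[BF] M.-T. Benameur, T. Fack, *On von Neumann spectral triples*, arXiv:math/0012233.

[BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.

[Bu] U. Bunke, *On the index of equivariant Toeplitz operators*, arXiv:math/9911177.

[CG] J. Cheeger, M. Gromov, *Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss–Bonnet theorem for open manifolds*, J. Differential Geom. 21 (1985).

[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).

[CM] A. Connes, H. Moscovici, *Cyclic cohomology, the Novikov conjecture and hyperbolic groups*, Topology 29 (1990).

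[Co] M. Cowling, *The Kunze–Stein phenomenon*, Ann. of Math. 107 (1978).

[CPRS] A. Carey, J. Phillips, A. Rennie, F. Sukochev, *The local index formula in semifinite von Neumann algebras II: the even case*, Adv. Math. 202 (2006).

[FK] J. Faraut, A. Korányi, *Function spaces and reproducing kernels on bounded symmetric domains*, J. Funct. Anal. 88 (1990).

[GH] E. Guentner, N. Higson, *A note on Toeplitz operators*, Internat. J. Math. 7 (1996).

[GHM] H. Guo, P. Hochs, V. Mathai, *Equivariant Callias index theory via coarse geometry*, arXiv:1902.07391.

[GL] M. Gromov, H. B. Lawson, *Positive scalar curvature and the Dirac operator on complete Riemannian manifolds*, Publ. Math. IHÉS 58 (1983).

[Ha] R. Hagger, *Limit operators, compactness and essential spectra on bounded symmetric domains*, arXiv:1801.08442.

[HH] J. W. Helton, R. Howe, *Integral operators: commutators, traces, index and homology*, Lecture Notes in Math. 345, Springer, 1973.

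[NR] R. Nest, F. Radulescu, *Index of Γ-equivariant Toeplitz operators*, arXiv:math/9911042.

[Ra] F. Rădulescu, *On the Γ-equivariant form of the Berezin's quantization of the upper half plane*, arXiv:funct-an/9502001.

[Ro] J. Roe, *An index theorem on open manifolds I*, J. Differential Geom. 27 (1988).

[TWZ] X. Tang, Y. Wang, D. Zheng, *Trace formula of semicommutators*, arXiv:2210.04148.
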